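# A short proof of deformation rigidity for minimal critical ℤ/2 eigensections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haydys, He and Salm proved that a minimal non-degenerate critical ℤ/2 eigensection on the round sphere is deformation rigid. We give a short proof that uses a cut-off function, the spectral gap of one fixed operator, and Taylor's formula. It needs no perturbation theory of eigenvalues or eigenspaces. The same method shows that the non-degeneracy hypothesis can be omitted.

## 1. Introduction

Let $\mathbf p=\{p_1,\dots,p_{2n}\}$, $n\ge1$, be distinct points of the unit sphere. Let $\mathcal I_{\mathbf p}$ be the flat real line bundle on $S^2\setminus\mathbf p$ with monodromy $-1$ around each $p_j$. Write $\|\cdot\|$ for the $L^2$ norm, and let $\mathbb H_{\mathbf p}$ be the completion of $C_c^\infty(S^2\setminus\mathbf p;\mathcal I_{\mathbf p})$ in the norm $\|du\|$. With $\Delta=d^*d$, put
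$$V_\lambda(\mathbf p)=\{u\in\mathbb H_{\mathbf p}:\Delta u=\lambda u\}.$$
In a stereographic coordinate $z$ centred at $p_j$, an eigensection has the form
$$\operatorname{Re}\big(a_0z^{1/2}+a_1z^{3/2}\big)+O(|z|^{5/2}).$$
A nonzero $f\in V_\lambda(\mathbf p)$ is *critical* if $a_0=0$ at every $p_j$. A critical $f$ is *non-degenerate* if $a_1\ne0$ at every $p_j$, and *minimal* if $\dim V_\lambda(\mathbf p)=4$.

### Previous results

Critical eigensections model the singularities of ℤ/2 harmonic forms and spinors in dimension three [T]. Taubes and Wu constructed symmetric examples and developed the spectral theory [TW1, TW2]. Chen and He [CH] proved that the tetrahedral examples are non-degenerate and admit no nontrivial smooth deformation. The best general result is the main theorem of Haydys, He and Salm [HHS, Theorem 1.1].

**Theorem 1.** *Let $f\in V_\lambda(\mathbf p)$ be critical, minimal and non-degenerate. Let $\varepsilon>0$ be smaller than the distance from $\lambda$ to the other eigenvalues at $\mathbf p$. Then $\mathbf p$ has a neighbourhood $U$ with the following property. If $\mathbf q\in U$, $|\mu-\lambda|<\varepsilon$, and $g\in V_\mu(\mathbf q)$ is critical, then there is $R\in\mathrm{SO}(3)$ with*
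$$\mathbf q=R\mathbf p,\qquad g\circ R\in\mathbb Rf .$$

If $\|g\|=\|f\|$, the conclusion reads $g\circ R=f$ for one of the two identifications $R^*\mathcal I_{\mathbf q}\cong\mathcal I_{\mathbf p}$. This is deformation rigidity as defined in [HHS], with an explicit $\varepsilon$.

The proof in [HHS] is the only one I know of. It starts from the perturbation theory of a multiple eigenvalue under motion of the branch points [TW2, Propositions 2.5 and 2.6], which rests on Kato's theory. It builds a rank-four bundle of eigenspaces, a line subbundle, and a quotient bundle over the configurations modulo rotations. It then differentiates the eigenvalue equation along a family of diffeomorphisms, to show that a section of the quotient bundle is transverse to zero.

### What is new

We prove Theorem 1 without any of these tools. Let $t$ be the distance from $\mathbf q$ to the rotation orbit of $\mathbf p$. Since $g$ vanishes to order $3/2$, cutting it off at scale $t$ puts it within $O(t^{3/2})$ of the fixed space $V_\lambda(\mathbf p)$. Criticality of $g$ says that certain integrals over annuli of fixed size vanish. For a unit element of $V_\lambda(\mathbf p)$, Taylor's formula shows that one of these integrals is at least a constant times $t$. Hence $t\le Ct^{3/2}$, and so $t=0$.

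This proof is Section 3. It also covers the case $2n=2$, which the proof in [HHS] leaves aside. Section 4, which is not needed for Theorem 1, keeps more terms in Taylor's formula and proves the following.

**Theorem 2.** *Theorem 1 holds without the hypothesis that $f$ is non-degenerate.*

Transplanting eigenfunctions between nearby poles by a cut-off is a familiar device for Aharonov–Bohm operators [BNNT, Section 3]. So is the principle that the vanishing order governs the error [BNNT, AF]. The comparison of displacements of the branch points with infinitesimal rotations, through the coefficients $\frac32a_1$, is shared with [HHS].

**Notation.** We fix a minimal critical $f$, fix $\varepsilon$ as above, and write $V=V_\lambda(\mathbf p)$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $\mathbf q$, $\mu$ or $g$. We identify $\mathfrak{so}(3)$ with the Killing fields of $S^2$, and $|K|$ is the angular speed of $K$.

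## 2. Standard facts

We quote two facts about the fixed configuration $\mathbf p$ [TW2, Proposition 1.1 and Lemma 2.2]. First, there is an $L^2$-orthonormal basis of eigensections, with positive eigenvalues $\lambda_i\to\infty$. Second, Hardy's inequality holds:
$$\|\phi/d_{\mathbf p}\|\lesssim\|d\phi\|\quad\text{for }\phi\in\mathbb H_{\mathbf p},\qquad d_{\mathbf p}=\operatorname{dist}(\cdot,\mathbf p).\tag{1}$$
The rest of this section is also known [TW1, TW2, CH]. We include the arguments to make the uniformity of the constants visible.

### Separation of variables

Centre a stereographic coordinate $z=re^{i\theta}$ at a point $p$, so that the metric is $(1+r^2/4)^{-2}|dz|^2$. Let $0\le\mu\le\lambda+\varepsilon$. On the Fourier mode $e^{i(m+1/2)\theta}$, $m\ge0$, the equation $\Delta u=\mu u$ is Legendre's equation. One solution blows up like $r^{-m-1/2}$. The other is $r^{m+1/2}F_m(r)$, where [DLMF, 14.3.1]
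$$F_m(r)=\sum_{i\ge0}\Big(\frac{r^2}{4+r^2}\Big)^i\ \prod_{l=0}^{i-1}\frac{l(l+1)-\mu}{(l+1)(l+m+\frac32)} .$$
Each factor in the product has modulus at most $1+\mu$. So we can fix $\rho>0$ such that $\frac12\le F_m\le2$ and $|F_m'|\le1$ on $[0,2\rho]$, for all $m$ and $\mu$. We also take $\rho$ much smaller than the distances between the $p_j$.

A *local solution at $p$* is a solution of $\Delta u=\mu u$ on $0<r\le2\rho$ that changes sign around $p$ and either is bounded or has finite energy. Either condition excludes the singular modes, so
$$u=\operatorname{Re}\sum_{m\ge0}a_m(u)F_m(r)z^{m+1/2}.$$
The coefficients can be read off on the annulus $A=\{\rho\le r\le2\rho\}$. For any sign-changing $u\in L^2(A)$ define
$$M_m(u)=\int_\rho^{2\rho}\!\!\int_0^{2\pi}u\,e^{-i(m+1/2)\theta}\,d\theta\,dr,$$
so that $|M_m(u)|\lesssim\|u\|_{L^2(A)}$. For a local solution,
$$M_m(u)=\kappa_m\,a_m(u),\qquad \kappa_m=\pi\int_\rho^{2\rho}F_m(r)\,r^{m+1/2}\,dr\ \ge\ \rho^{m+3/2}.\tag{2}$$
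Thus $|a_m(u)|\lesssim\rho^{-m}\|u\|_{L^2(A)}$, and the series and its first derivatives converge geometrically for $r\le\rho/2$. In that region, for each fixed $k\ge0$,
$$|u|+r|du|\ \lesssim\ \sum_{m<k}|M_m(u)|\,r^{m+1/2}+\|u\|_{L^2(A)}\,r^{k+1/2}.\tag{3}$$

### Rotations

The *order* of a local solution $u$ is the least $k$ with $a_k(u)\ne0$. A Killing field $K$ commutes with $\Delta$ and satisfies
$$Kz=v+i\omega z+\tfrac14\bar vz^2,\qquad v=K(p)\in\mathbb C,\quad\omega\in\mathbb R .$$
Suppose $u$ has order $k\ge1$. Termwise differentiation shows that $Ku$ is bounded. It is therefore a local solution. Its order is at least $k-1$, and
$$a_{k-1}(Ku)=(k+\tfrac12)\,v\,a_k(u),\qquad a_k(Ku)=(k+\tfrac12)\,i\omega\,a_k(u)\ \text{ if }v=0.\tag{4}$$
Consequently, if $c\in\mathbb R$ and $cu+Ku$ has $a_{k-1}=a_k=0$, then $v=0$, and then $c=\omega=0$.

Apply this to $f$. By (3) with $k=0$, the section $Kf$ is the limit in energy of its cut-offs, so $Kf\in V$. We have just seen that $(c,K)\mapsto cf+Kf$ is injective. Since $\dim V=4$,
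$$\mathbb R\oplus\mathfrak{so}(3)\to V,\qquad(c,K)\mapsto cf+Kf,\qquad\text{is an isomorphism.}\tag{5}$$

## 3. Proof of Theorem 1

Let $\mathbf q=\{q_1,\dots,q_{2n}\}$, with all $t_j=\operatorname{dist}(p_j,q_j)$ small. Let $g\in V_\mu(\mathbf q)$ be critical, with $\|g\|=1$ and $|\mu-\lambda|<\varepsilon$.

Given small positive numbers $s_j\ge t_j$, let $T_j=B_{3s_j}(p_j)\setminus B_{2s_j}(p_j)$. Choose a smooth $\chi:S^2\to[0,1]$ that vanishes on each $B_{2s_j}(p_j)$, equals $1$ outside the discs $B_{3s_j}(p_j)$, and satisfies $|\nabla^l\chi|\lesssim s_j^{-l}$ on $T_j$ for $l=1,2$. Outside the discs $B_{2s_j}(p_j)$, the bundles $\mathcal I_{\mathbf p}$ and $\mathcal I_{\mathbf q}$ have the same monodromy, and we identify them. Then $\chi g$ is a smooth compactly supported section of $\mathcal I_{\mathbf p}$.

**Lemma 3.** *The $L^2$ projection $h$ of $\chi g$ onto $V$ satisfies*
$$\|\chi g-h\|\lesssim E:=\max_j\,\sup_{T_j}\big(|g|+s_j|dg|\big).$$

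*Proof.* The section $e=(\Delta-\mu)(\chi g)=g\,\Delta\chi-2\langle d\chi,dg\rangle$ is supported in the annuli $T_j$. On $T_j$, which has area $O(s_j^2)$, we have $d_{\mathbf p}|e|\lesssim E/s_j$. Hence $\|d_{\mathbf p}e\|\lesssim E$.

Put $w=\chi g-h$, so $w\perp V$. The numbers $\lambda_i/(\lambda_i-\mu)^2$ with $\lambda_i\ne\lambda$ are bounded uniformly in $\mu$. Expanding $w$ in eigensections, we therefore find $\phi\in\mathbb H_{\mathbf p}$ with $(\Delta-\mu)\phi=w$ and $\|d\phi\|\lesssim\|w\|$. By (1),
$$\|w\|^2=\langle\chi g,w\rangle=\langle e,\phi\rangle\le\|d_{\mathbf p}e\|\,\|\phi/d_{\mathbf p}\|\lesssim E\,\|w\|.\qquad\square$$

**Step 1: $g$ is close to $V$.** Put $t=(\sum_jt_j^2)^{1/2}$. If $t>0$, take every $s_j=t$. On $T_j$ the distance to $q_j$ lies between $t$ and $4t$. Since $g$ is critical, (3) at $q_j$ with $k=1$ gives $E\lesssim t^{3/2}$. It also gives $\|\chi g\|\to1$ as $t\to0$. By Lemma 3 and (5),
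$$h=cf+Kf,\qquad\|\chi g-h\|\lesssim t^{3/2},\qquad|c|+|K|\asymp1.\tag{6}$$
If $t=0$, then $\mu=\lambda$, and (6) holds with $\chi=1$ and $h=g$.

**Step 2: criticality at $q_j$.** Let $R_j=\exp X_j$ be the rotation that moves $p_j$ to $q_j$ along the shortest geodesic. Put $\xi_j=X_j(p_j)$, so that $|X_j|=|\xi_j|=t_j$. We work on the annulus $A$ about $p_j$, and identify fibres by parallel transport along the flow of $X_j$.

The section $g\circ R_j$ is a local solution at $p_j$ with $a_0=0$. So $M_0(g\circ R_j)=0$. Since $\chi=1$ on $R_jA$, it follows that
$$|M_0(h\circ R_j)|\lesssim\|\chi g-h\|.$$
On the other hand, $f$ is smooth near $A$, and Taylor's formula gives
$$h\circ R_j=cf+(cX_j+K)f+O(t^2+t|K|)\quad\text{on }A .$$
By (2) and (4), the value of $M_0$ on the main term is $\frac32\kappa_0\,a_1(f)\,\big(c\,\xi_j+K(p_j)\big)$. As $a_1(f)\neq0$, we obtain
$$|c\,\xi_j+K(p_j)|\ \lesssim\ \|\chi g-h\|+t^2+t|K|.\tag{7}$$

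**Step 3: removing the rotation.** Suppose that $\mathbf p$ is not a pair of antipodal points, which is automatic if $2n\ge4$. Then no nonzero Killing field vanishes on $\mathbf p$, so $|K|^2\lesssim\sum_j|K(p_j)|^2$.

Before Step 1, replace $(\mathbf q,g)$ by a rotated copy for which $t$ is least. The first variation of $t^2$ under rotations then vanishes:
$$\sum_j\langle\xi_j,L(p_j)\rangle=0\quad\text{for all }L\in\mathfrak{so}(3).$$
Square (7) and sum over $j$. The cross terms cancel, and the term $t|K|$ can be absorbed when $t$ is small. With (6), this gives
$$|c|\,t+|K|\lesssim t^{3/2}.\tag{8}$$
In particular $K$ is small, so $|c|\asymp1$ by (6). Hence $t\lesssim t^{3/2}$, which forces $t=0$ if $U$ is small enough. Then (8) gives $K=0$. Thus $\mathbf q=\mathbf p$ and $g=cf$.

**The antipodal pair.** If $\mathbf p=\{p_1,-p_1\}$, only the preliminary rotation changes. First arrange $q_1=p_1$ by a small rotation. Then rotate about $p_1$, which does not change $t$, until $a_1(g)\in\mathbb R\,a_1(f)$ at $p_1$.

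Let $(v,\omega)$ be the components of $K$ at $p_1$. At that point $M_0(g)=0$ and $M_1(g)\in\mathbb R\,M_1(f)$, while (2) and (4) give
$$M_0(h)=\tfrac32\kappa_0\,a_1(f)\,v,\qquad M_1(h)=(c+\tfrac32i\omega)M_1(f)+O(|v|).$$
By (6), $M_m(h)=M_m(g)+O(t^{3/2})$. So $v$, and then $\omega$, is $O(t^{3/2})$. Thus $|K|\lesssim t^{3/2}$. Now (7) with $j=2$ gives (8), and we conclude as before. $\blacksquare$

## 4. Proof of Theorem 2

Let $k_j\ge1$ be the order of $f$ at $p_j$. It is finite because $f$ is nonzero and real analytic on $S^2\setminus\mathbf p$. Put $N=\{j:k_j=1\}$. Section 2 and Lemma 3 did not use non-degeneracy, so they still apply.

**There are enough non-degenerate points.** We claim that a Killing field $K\neq0$ that vanishes at $p_j$ for all $j\in N$ vanishes on all of $\mathbf p$. Indeed, $Kf$ is critical by (4), so $K^2f\in V$. If $K(p_j)\ne0$, then $K^2f$ has order $k_j-2$ at $p_j$. But by (4) and (5), every element of $V$ has order at least $k_j-1$ there. This proves the claim. In particular $N\neq\emptyset$.

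Suppose that $\mathbf p$ is an antipodal pair, and say $k_1=1$. Then $\partial_\theta^2f+\frac94f$ lies in $V$ and has $a_0=a_1=0$ at $p_1$. It vanishes, by (5) and the remark after (4). So $f$ contains only the modes $e^{\pm3i\theta/2}$, whence $k_2=1$ and Theorem 1 applies.

In all other cases, the claim shows that no nonzero Killing field vanishes on $\{p_j:j\in N\}$. So this set contains two linearly independent vectors.

**Removing the rotation.** Take $(\mathbf q,g)$ as in Section 3. Now put $t=(\sum_{j\in N}t_j^2)^{1/2}$, and rotate $(\mathbf q,g)$ to minimise $t$. The rotation used almost fixes two linearly independent vectors. It is therefore close to the identity, and all the $t_j$ remain small. Set
$$\tau=\max_jt_j^{k_j}.$$
If $\tau=0$, then $\mathbf q=\mathbf p$ and $g=cf+Kf$. Criticality and (4) give $K(p_j)=0$ for $j\in N$, so $K=0$ and we are done.

Suppose instead that $\tau>0$. Apply Lemma 3 with $s_j=\tau^{1/k_j}$, write $h=cf+Kf$, and put
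$$\delta=E+\tau^2>0 .$$
As in Step 1, $E\lesssim\max_js_j^{3/2}$ is small and $|c|+|K|\asymp1$. Estimate (7) holds for $j\in N$, and $t\lesssim\tau$. Summing its square over $N$, as in Step 3, gives $|K|\lesssim\delta$. Therefore
$$\|\chi g-cf\|\lesssim\delta,\qquad|c|\asymp1.\tag{9}$$

**Taylor's formula to higher order.** Fix any $j$ and any $0\le m<k_j$, and put $l=k_j-m$. On the annulus about $p_j$,
$$f\circ R_j=\sum_{i=0}^{l}\frac{X_j^if}{i!}+O(t_j^{l+1}).$$
By (4), each $X_j^if$ in this sum is a local solution of order at least $k_j-i$. So only the last term contributes to $M_m$. Together with (9), this gives
$$M_m(g\circ R_j)=c\,\kappa_m\binom{k_j+1/2}{l}a_{k_j}(f)\,\xi_j^{\,l}+O\big(t_j^{l+1}+\delta\big),\tag{10}$$
where $\kappa_m$ is taken at the eigenvalue $\lambda$.

For $m=0$ the left side of (10) vanishes, and the coefficient of $\xi_j^{k_j}$ is bounded away from zero. Hence $t_j^{k_j}\lesssim\delta$ for every $j$, that is,
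$$\tau\lesssim\delta .$$
For every $m<k_j$, (10) also gives $|M_m(g\circ R_j)|\lesssim s_j^{k_j-m}+\delta$. Insert this in (3), with $k=k_j$, to obtain
$$E\ \lesssim\ \max_j\big(s_j^{k_j+1/2}+\delta s_j^{1/2}\big)=(\tau+\delta)\max_js_j^{1/2}.$$
Combining the last two displays,
$$\delta=E+\tau^2\ \lesssim\ \delta\,\big(\max_js_j^{1/2}+\tau\big).$$
The factor in parentheses tends to $0$ with $\tau$. Since $\delta>0$, this is impossible when $U$ is small enough. $\blacksquare$

We do not exhibit a degenerate minimal eigensection. Theorem 2 says that $\dim V_\lambda(\mathbf p)=4$ is the only condition that has to be checked to obtain rigidity.
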